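# Exact binding threshold and equation of state of strongly coupled quantum droplets in an optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the balanced two-component Bose-Hubbard model is self-bound at every coupling strength if the repulsion is nearly compensated, and we determine its droplets at strong coupling. In dimensions $d=1,2,3$, binding ends at $U+U_{AB}=2\sqrt d\,t+O(t^2/U)$. In a chain, at all sufficiently large finite couplings, this many-body threshold equals the tetramer threshold exactly. We also derive the equation of state of the liquid and the density profile of its droplets. The liquid is stabilized by an emergent three-dimer repulsion. In a chain its filling per species tends to $1-(U+U_{AB})^2/4t^2$.

---

Two repulsive Bose gases that attract each other can bind into a liquid drop [1,2]. Morera, Astrakharchik, Polls and Juliá-Díaz found such drops in DMRG calculations for a Bose-Hubbard chain, at both weak and strong coupling [3]. From a second-order dimer Hamiltonian they later obtained the tetramer threshold $r=2t/U$, where $r=1+U_{AB}/U$ [4]. They gave numerical and effective-model evidence that the liquid appears at the same point, and attributed its stability to the dimer-dimer effective range. Its density [5] and small clusters on coupled chains [6] have since been studied numerically.

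A second line of work stabilizes dilute liquids by three-body repulsion [7]. This idea has been applied to dimers in the continuum [8] and to single-component lattice models [9]. To our knowledge, the many-body threshold of the lattice mixture has not been proved, and its strong-coupling density and profile have not been derived.

This Letter supplies these results, starting from the full Hamiltonian. Theorem 1 locates the threshold for all particle numbers at once and proves the coincidence proposed in Ref. [4] at large coupling. Theorem 2 gives the energy and shape of the droplets. At fixed $rU/t<2\sqrt d$ and $U/t\to\infty$, the equilibrium filling per species and the binding energy per dimer are

$$
\rho_0=\frac{4d-(rU/t)^2}{4(2d-1)},\qquad \mu_0\simeq-16d(2d-1)\,\frac{t^4}{rU^3}\,\rho_0^2 . \tag{1}
$$

**The lattice mixture.** On $\mathbb Z^d$, $d\le3$, consider

$$
H=-t\sum_{\langle xy\rangle,\sigma}(a^\dagger_{x\sigma}a_{y\sigma}+\text{h.c.})+\frac U2\sum_{x,\sigma}n_{x\sigma}(n_{x\sigma}-1)+U_{AB}\sum_x n_{xA}n_{xB},
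$$

with $\sigma=A,B$. Set $t=1$ and

$$
W=-U_{AB}>0,\qquad g=U+U_{AB}=rU>0,\qquad \varepsilon=1/W .
$$

Adding the conserved quantity $W(N_A+N_B)/2$ gives $K=T+\sum_xw_x$, where $T$ is the hopping and

$$
w_x=\frac W2(n_{xA}-n_{xB})^2+\frac g2\sum_\sigma n_{x\sigma}(n_{x\sigma}-1).
$$

Let $E_N$ be the bottom of the spectrum of $K$ for $N_A=N_B=N$. The binding energy is $B_N=E_N-NE_1$. Placing clusters far apart shows that $B_N$ is subadditive and that $B_{N+1}\le B_N\le0$. There is no collapse, since $E_1\le0$ and hence $B_N\ge E_N\ge-4dN$.

At fixed $W$, $E_1$ is independent of $g$, so $B_N$ is nondecreasing in $g$. We define the many-body and four-atom thresholds by

$$
g_c=\sup\{g:\ B_N<0\text{ for some }N\},\qquad g_4=\sup\{g:\ B_2<0\}\le g_c ,
$$

with $\sup\emptyset=0$. In strong-coupling statements, $g$ lies in a fixed compact subset of $(0,\infty)$ and $\varepsilon$ is small. Constants $C$ never depend on $\varepsilon$ or $N$.

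**From atoms to hard-core dimers.** Label site states by $(n_A,n_B)$, and write $0=(0,0)$, $D=(1,1)$, $Q=(2,2)$. A site is *charged* if $n_A\ne n_B$. A configuration is *neutral* if it has no charged site, and *clean* if all its sites are $0$ or $D$.

Put $c_x=|0\rangle\langle D|_x$, $n_x=c_x^\dagger c_x$ and $n_X=\prod_{x\in X}n_x$. On clean configurations,

$$
J_{xy}=n_x+n_y-2n_xn_y-c_x^\dagger c_y-c_y^\dagger c_x
$$

is one minus the swap of $x$ and $y$. With $\{y,y'\}$ running over pairs of distinct neighbors of $x$, define

$$
\mathcal J=\sum_{\langle xy\rangle}J_{xy},\quad \mathcal P_2=\sum_{\langle xy\rangle}n_xn_y,\quad \mathcal P_3=\sum_{x,\{y,y'\}}n_xn_yn_{y'},\quad \mathcal X=\sum_{x,\{y,y'\}}n_xJ_{yy'} .
$$

*Large occupations.* Let $\nu_x=\max_\sigma n_{x\sigma}$. Let $K_+$ be the compression of $K$ to $\nu_x\le3$, and let $K_-$ be $K_+$ with $w_x$ halved when $\nu_x=3$.

For a hop omitted from $K_\pm$, choose the end $x$ that reaches the largest $\nu$. In both configurations joined by the hop, $\nu_x\ge3$ and the amplitude is at most $2\nu_x$. In at least one of them $x$ is charged. By Cauchy-Schwarz, the hop costs at most $W/(32d)$ in that configuration and $128d\nu_x^2/W$ in the other. At most $8d$ hops involve a given site, so for small $\varepsilon$ the omitted hops are bounded below by $-\frac12\sum_xw_x\mathbf 1(\nu_x\ge3)$.

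To *empty* a set of nonzero site states means the following. Map each such state $|s\rangle$ to $|0\rangle\otimes|s\rangle$, map every other $|s\rangle$ to $|s\rangle\otimes|\emptyset\rangle$, and trace out the second factor. This preserves expectations of products of operators $|s'\rangle\langle s|$ on distinct sites, provided $s,s'$ are outside the set and not both $0$. Therefore $\langle K\rangle$ is at least the expectation of $K_-$ after emptying the states with $\nu\ge4$, plus $C^{-1}$ times the mean number of emptied sites.

*Local expansions.* Take two nonempty finite configurations $\xi,\xi'$ with $\nu\le3$ and equal $(N_A,N_B)$. Their *monomial* is $m=\prod_{x\in X}|\xi'_x\rangle\langle\xi_x|$, where $X$ is the set of sites occupied in either one. We call $m$

- *clean* if both configurations are clean;
- *mixing* if exactly one is clean;
- *neutral* if both are neutral, and *charged* otherwise.

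An *interaction* is a real translation-invariant sum $O=\sum o_mm$. Its norm is $\|O\|_\kappa=\sum|o_m|\mathrm e^{\kappa\ell(m)}$, summed over translation classes, where $\ell$ is the size of the smallest connected set containing $X$. By the Schur test, its operator norm in a particle-number sector is at most $(N_A+N_B)\|O\|_\kappa$.

Induction on the atom number shows that matrix elements determine the coefficients $o_m$. In the same way, matrix elements between neutral (clean) configurations determine the neutral (clean) coefficients.

Only overlapping monomials fail to commute. Their products are re-expanded using $|0\rangle\langle0|=1-\sum_{s\ne0}|s\rangle\langle s|$. Suppose the monomials of $S$ have at most eight sites. Counting overlaps and using $\prod_{i<j}(|X|+8i)\le j!\,16^j2^{|X|}$ gives

$$
\|\mathrm{ad}_S^{\,j}O\|_\kappa\le j!\,(C\|S\|_\kappa)^j\,\|O\|_{\kappa+1}. \tag{2}
$$

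If the monomials of $O$ also have at most eight sites, $C\|O\|_\kappa$ can replace the last factor. For interactions, $O(\varepsilon^k)$ refers to this norm. We start from a large fixed $\kappa$ and lower it finitely many times.

**Proposition.** *For each of $K_\pm$, with on-site part $H_0$, there is a unitary $\mathcal U$ conserving $N_A$ and $N_B$ such that*

$$
\tfrac12H_0+h-Y\le\mathcal U\Big[K_\pm-\tfrac{E_1}2(N_A+N_B)\Big]\mathcal U^\dagger\le\tfrac32H_0+h+Y, \tag{3}
$$

$$
h=2\varepsilon\mathcal J+\varepsilon^2\Big(-\alpha\mathcal P_2+\beta\mathcal P_3+\frac\beta2\mathcal X\Big)+R,\qquad \alpha=\frac{8(4d-g^2)}g,\quad\beta=\frac{16}g. \tag{4}
$$

*Here $R$ and $Y$ are clean Hermitian interactions of order $\varepsilon^3$. The one-dimer part of $R$ annihilates constant wave functions, and $Y$ is a nonnegative combination of operators $n_X$ with $|X|=3$.*

The proof uses local Schrieffer-Wolff rotations [10]. Its first step reproduces the second-order pair Hamiltonian of Refs. [4,11]. Its third step makes the reduction exact for one and two dimers, which a sharp threshold requires.

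*Proof. Step 1.* Split the hopping as $T_1+T_0$, where $T_1$ contains the hops whose bond is neutral before or after the hop. Then $T_0$ annihilates neutral configurations. Dividing by energy differences gives an anti-Hermitian $S_1=O(\varepsilon)$ with $[S_1,H_0]=-T_1$. By (2),

$$
\mathrm e^{S_1}K_\pm\mathrm e^{-S_1}=H_0+T_0+\tfrac12[S_1,T_1]+[S_1,T_0]+\mathrm{ad}_{S_1}^2\big(\tfrac13T_1+\tfrac12T_0\big)+O(\varepsilon^3).
$$

The term $[S_1,T_0]$ is purely charged. So is the three-hop term, because every hop changes $\sum_{x\text{ even}}(n_{xA}-n_{xB})$ by one.

The neutral part $L$ of $\frac12[S_1,T_1]$ is a sum over bonds. The bond state $D0$ has two intermediate states of energy $W$, reached with amplitude $-1$. The state $DD$ has four of energy $W+g$, reached with amplitude $-\sqrt2$. Two of these lead, with the same amplitude, to $Q0$, which has energy $2g$. Thus

$$
L_{D0,D0}=L_{0D,D0}=-\frac2W,\qquad L_{DD,DD}=-\frac8{W+g},\qquad L_{Q0,DD}=-\frac2{W+g}-\frac2{W-g}.
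$$

Up to $O(\varepsilon^3)$, the clean part of $L$ is $2\varepsilon\mathcal J-8d\varepsilon\sum n_x+8g\varepsilon^2\mathcal P_2$, and its mixing part is

$$
L_{\rm mix}=-4\varepsilon(q+q^\dagger),\qquad q^\dagger=\sum_x|Q\rangle\langle D|_x\sum_{y\sim x}c_y .
$$

*Step 2.* Rotate with $S_2=(2\varepsilon/g)(q-q^\dagger)$, for which $[S_2,H_0]=-L_{\rm mix}$. Since $S_2$ commutes with each $n_{xA}-n_{xB}$, purely charged interactions stay purely charged. The new neutral terms of order $\varepsilon^2$ are $\frac12[S_2,L_{\rm mix}]$ and $[S_2,L-L_{\rm mix}]$. At this order only the first has a clean block, equal to $-(8\varepsilon^2/g)qq^\dagger$. On clean configurations,

$$
qq^\dagger=\sum_xn_x\sum_{y,y'\sim x}c_y^\dagger c_{y'}=4d\,\mathcal P_2-2\mathcal P_3-\mathcal X .
$$

The Hamiltonian is now $H_0+T_0+V$ with $V=O(\varepsilon)$. Up to $O(\varepsilon^3)$, the clean part of $V$ consists of the explicit terms of (4) and $-8d\varepsilon\sum n_x$. Its neutral mixing part is $O(\varepsilon^2)$.

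*Step 3.* Let $\Pi$ select the mixing monomials with at most four atoms, and hence at most eight sites. We seek an anti-Hermitian $S=\Pi S$ whose rotation removes all of them. The condition is

$$
[H_0,S]=\Pi\big(V+[S,T_0]+\Phi(S)\big),\qquad
\Phi(S)=\sum_{j\ge1}\frac{\mathrm{ad}_S^jV}{j!}+\sum_{j\ge2}\frac{\mathrm{ad}_S^j(H_0+T_0)}{j!}.
$$

On the range of $\Pi$, the inverse of $\mathrm{ad}_{H_0}$ is $O(\varepsilon)$ on charged monomials and $O(1)$ on neutral ones. The term $[S,T_0]$ is purely charged. On a ball $\|S\|_\kappa\le C_0\varepsilon^2$, Eq. (2) and $\|[S,H_0]\|_\kappa\le CW\|S\|_\kappa$ show that $\Phi=O(\varepsilon^3)$, with Lipschitz constant $O(\varepsilon)$.

The resulting fixed-point map is therefore $O(\varepsilon^2)$ at $S=0$ and has Lipschitz constant $O(\varepsilon)$. It has a fixed point $S_3=O(\varepsilon^2)$. Set $\mathcal U=\mathrm e^{S_3}\mathrm e^{S_2}\mathrm e^{S_1}$. The new $V$ has the properties listed in Step 2, and each of its mixing monomials has at least three dimers on the clean side.

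*Step 4.* Let $\mathcal N_{\rm ch}$ count charged sites, and let $\mathcal N_{\rm def}$ count sites other than $0$ or $D$. Then $CH_0\ge W\mathcal N_{\rm ch}+\mathcal N_{\rm def}$. We use

$$
\pm(m+m^\dagger)\le s\,mm^\dagger+s^{-1}m^\dagger m .
$$

With $s=1$, the monomials with no clean side contribute at most $C\mathcal N_{\rm ch}+C\varepsilon\mathcal N_{\rm def}$. For mixing monomials, put the weight $s=(C_1\varepsilon^2)^{-1}$ on the side that is not clean, with $C_1$ large. These sides contribute at most $H_0/4$, and the clean sides give $Y$.

Finally, the one-dimer kernel is even, with row sum $\omega=-8d\varepsilon+O(\varepsilon^3)$. Its dispersion is $\omega+(2\varepsilon+O(\varepsilon^3))\sum_j(2-2\cos k_j)$. It is decoupled from the broken pairs, whose energies are positive, so $E_1=\omega$. Subtracting $E_1(N_A+N_B)/2$ removes the row sum and adds at most $C\varepsilon\mathcal N_{\rm def}$. ∎

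We use (3) in two ways. Given a state $\psi$ with $N_A=N_B=N$, empty the sites with $\nu\ge4$, apply the unitary for $K_-$, and empty all sites other than $0$ or $D$. This gives a state of at most $N$ hard-core dimers. If $\mathcal N$ is the mean total number of emptied sites, then, since $E_1\le0$,

$$
\langle K\rangle_\psi-NE_1\ge\mathcal N/C+\langle h-Y\rangle. \tag{5}
$$

Conversely, let a clean state $\chi$ contain $k$ dimers with probability $p_k$. The trial state $\mathcal U^\dagger\chi$ for $K_+$ gives

$$
\sum_kp_kB_k\le\langle h+Y\rangle_\chi. \tag{6}
$$

From now on, dimer operators act on the hard-core space. We will use the ground-state representation: if $\Gamma$ is real symmetric and $\Gamma f=0$, then for any numbers or operators $F_X$,

$$
\sum_{X,X'}\Gamma_{XX'}f_Xf_{X'}F_X^\dagger F_{X'}=-\tfrac12\sum_{X,X'}\Gamma_{XX'}f_Xf_{X'}(F_X-F_{X'})^\dagger(F_X-F_{X'}). \tag{7}
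$$

We also need moving-particle estimates, of a kind familiar for exclusion processes [12].

**Lemma.** *Let $\Delta(v)^2=\sum_x\langle J_{x,x+v}\rangle$ and $\tau(X)^2=\sum_v\langle n_{X+v}\rangle$. Then $\Delta$ is subadditive. Moving one point of $X$ by $v$ to a site outside $X$ changes $\tau$ by at most $\sqrt2\Delta(v)$. Moreover,*

$$
0\le\mathcal X\le C\mathcal J,\qquad \pm R+Y\le C\varepsilon^3(\mathcal J+\mathcal P_2). \tag{8}
$$

*Proof.* On three sites holding one dimer or one hole, the form of $J_{xy}$ is the squared difference of the amplitudes at $x$ and $y$. In the other sectors it vanishes. So $\langle J_{xy}\rangle^{1/2}$ obeys the triangle inequality, and Minkowski's inequality gives subadditivity. The second claim follows because the swap conjugates one projector $n_X$ into the other, and $J_{xy}^2=2J_{xy}$.

These claims give $\sum_x(J_{x,x+v}+n_xn_{x+v})\le C|v|^2(\mathcal J+\mathcal P_2)$ for $v\ne0$. This controls all monomials with at least two dimers. For the one-dimer part of $R$, use (7) with $f=1$ and $(c_x-c_y)^\dagger(c_x-c_y)=J_{xy}+2n_xn_y$. ∎

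**The binding threshold.** We can now decide for which couplings any number of dimers binds.

**Theorem 1.**

*(a) For every $W>0$, $g_c>0$.*

*(b) As $W\to\infty$, $g_c=2\sqrt d+O(1/W)$.*

*(c) For $d=1$ there is a $W_0$ such that $g_c=g_4$ for all $W\ge W_0$.*

*Proof of (a).* Suppose the two atoms of one pair occupy different sites with probability $p$. Their energy is at least $Wp+\max(-4d,-8d\sqrt p)$. Hence $E_1>-4d$.

If all $B_N$ vanish, completing an unbalanced state with distant localized atoms gives

$$
K\ge E_1\max(N_A,N_B)-\tfrac W2|N_A-N_B| .
$$

On each site of a cube of side $l$, put each species in the state $l^{-1/2}\sum_{j=0}^{l-1}|n+j\rangle$. The last inequality then implies

$$
-4dn(1-1/l)^3+\tfrac W2l^2+g(n+l)^2\ge E_1(n+l)-\tfrac W2l .
$$

This fails if we take $l$ large, then $n$ large, then $g$ small.

*Proof of (b).* By (8), $h-Y\ge\varepsilon\mathcal J-\varepsilon^2(\alpha+C\varepsilon)\mathcal P_2$. So (5) gives $B_N=0$ for all $N$ when $\alpha\le-C\varepsilon$.

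Next take the product state with amplitudes $\sqrt{1-\rho}$ and $\sqrt\rho$ on a large cube. Only boundary bonds contribute to $\mathcal J$. The bulk value of $h+Y$ per site is at most $\varepsilon^2[-d(\alpha-C\varepsilon)\rho^2+C\rho^3]$. For $\alpha>C\varepsilon$ and small $\rho$ this is negative, so some $B_N<0$ by (6). Monotonicity in $g$ completes the proof.

*Proof of (c).* By (b), it suffices to show that $B_2=0$ implies $B_N=0$ for all $N$ when $|g-2|\le C\varepsilon$. In this window we absorb $-\varepsilon^2\alpha\mathcal P_2$ into $R=O(\varepsilon^3)$. Since $K_-=K$ for $N_A=N_B=2$, Eq. (3) shows that $h\ge0$ on two dimers. We will build the two-dimer zero-energy wave function into the kinetic term and control the rest by three-dimer repulsion.

*The zero-energy solution.* We seek a number $\lambda$ and a function $f(j)$ of the separation $j\ge1$ with $(h-\lambda\mathcal P_2)f=0$. Both $\mathcal X$ and $\mathcal P_3$ annihilate every such function. For $j\ge2$, $\mathcal J$ is minus twice the second difference. The equations for $j\ge2$ are therefore solved by

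$$
f(j)=1+\frac1{4\varepsilon}\sum_{j'>j}(j'-j)(Rf)(j'),\qquad j\ge1 .
$$

In the norm $\sum_j\mathrm e^{\kappa j}|\cdot|$, both the operator $R$ and the function $R1$ are $O(\varepsilon^3)$. Contraction gives a solution with $f-1=O(\varepsilon^2)$. The equation at $j=1$ then defines $\lambda=O(\varepsilon^3)$.

Test $h$ on $f(|x-y|)\zeta(x/l)\zeta(y/l)$, with $\zeta\ne0$ smooth and compactly supported. By (7), the form of $h-\lambda\mathcal P_2$ stays bounded as $l\to\infty$, while that of $\mathcal P_2$ grows like $l$. Hence $\lambda\ge0$.

*A modified kinetic energy.* For $z\ne x,x+1$ put $1+\gamma_{z-x}=f(|z-x-1|)/f(|z-x|)$, and define

$$
A_x=\Big(1+\sum_{z\ne x,x+1}\gamma_{z-x}n_z\Big)c_x(1-n_{x+1})-c_{x+1}(1-n_x),\qquad \tilde{\mathcal J}=\sum_xA_x^\dagger A_x .
$$

Each $A_x$ annihilates $f$ and the constant one-dimer function. Also $\sum_z\mathrm e^{\kappa|z|}|\gamma_z|=O(\varepsilon^2)$, so $\tilde{\mathcal J}=\mathcal J+O(\varepsilon^2)$. Therefore

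$$
h-Y=2\varepsilon\tilde{\mathcal J}+\beta\varepsilon^2(\mathcal P_3+\mathcal X/2)+\lambda\mathcal P_2+R', \tag{9}
$$

where $R'=O(\varepsilon^3)$ annihilates both functions. We claim that

$$
\pm R'\le C\varepsilon^3\mathcal Z,\qquad \mathcal Z=\tilde{\mathcal J}+\mathcal P_3 . \tag{10}
$$

*One-dimer terms.* Let $p(x-y)$ be the one-dimer kernel of $R'$, and put

$$
R_1=-\sum_{x<y}p(x-y)\,(A_x+\dots+A_{y-1})^\dagger(A_x+\dots+A_{y-1}).
$$

This interaction is $O(\varepsilon^3)$, annihilates $f$, and obeys $\pm R_1\le C\varepsilon^3\tilde{\mathcal J}$. On one dimer the sums telescope to $c_x-c_y$. By (7), $R'-R_1$ therefore has no one-dimer monomials.

*Terms with three or more dimers.* The first bracket in $A_x$ lies between $1/2$ and $2$. For $X$ disjoint from $\{x,x+1\}$ and any vector $\chi$, it follows that

$$
\|n_Xn_{x+1}\chi\|\le2\|n_Xn_x\chi\|+2\|A_x\chi\|,
$$

and likewise with $n_x$ and $n_{x+1}$ exchanged. A triple of extent $\ell$ can be moved onto consecutive sites in at most $\ell$ steps. Summing over translations gives

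$$
\sum_vn_{X+v}\le C4^\ell\mathcal Z\qquad(|X|=3). \tag{11}
$$

For $\kappa\ge2$, this bounds the part of $R'-R_1$ with at least three dimers by $C\varepsilon^3\mathcal Z$.

*Two-dimer terms.* What remains is $\sum\Gamma_{XX'}c_X^\dagger c_{X'}$, where $c_{\{x,y\}}=c_xc_y$ and $\Gamma f=0$. Apply (7) with $F_X=c_X/f_X$. If $X\cup X'$ has extent $\ell$, join $X$ to $X'$ within that interval by at most $2\ell$ moves $\{z,x\}\leftrightarrow\{z,x+1\}$. For one move, comparison with $c_zA_x$ gives

$$
\|(F_{\{z,x\}}-F_{\{z,x+1\}})\chi\|\le C\Big(\|A_x\chi\|+\|n_zn_xn_{x+1}\chi\|+\sum_{z'\ne z,x,x+1}|\gamma_{z'-x}|\,\|n_zn_xn_{z'}\chi\|\Big).
$$

By (11), the sum of the squares over translations is at most $C4^\ell\langle\mathcal Z\rangle$. The exponential weight in the norm of $\Gamma$ absorbs the resulting factor $\ell^24^\ell$. This proves (10).

For small $\varepsilon$, Eqs. (9) and (10) give $h-Y\ge0$. Then (5) gives $B_N=0$ for every $N$. ∎

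**Droplet energy and shape.** Fix $0<g<2\sqrt d$. A uniform product state in (4) suggests the energy density $\varepsilon^2e(\rho)$, with

$$
e(\rho)=-d\alpha\rho^2+d(2d-1)\beta\rho^3=b\rho^2(\rho-2\rho_0),\qquad b=\frac{16d(2d-1)}g .
$$

Here $\rho_0\in(0,1)$ is given by (1). For $\theta\in H^1(\mathbb R^d;[0,\pi/2])$ define

$$
\mathcal F[\theta]=\int2|\nabla\theta|^2+e(\sin^2\theta),\qquad \mathcal E(M)=M\varphi(M)=\inf\Big\{\mathcal F[\theta]:\int\sin^2\theta=M\Big\}.
$$

**Theorem 2.** *Let $\varepsilon\to0$ at fixed $g$.*

*(a) Uniformly in $N\ge1$,*

$$
B_N/N=\varepsilon^2\big[\varphi(N\varepsilon^{d/2})+o(1)\big].
$$

*In particular, $\lim_{N\to\infty}B_N/N=-\varepsilon^2[b\rho_0^2+o(1)]$.*

*(b) Let $N\varepsilon^{d/2}\to M$ with $\mathcal E(M)<0$, and let $\langle K\rangle_\psi\le E_N+o(\varepsilon^2N)$. Measure the occupations of either species in $\psi$, average them over sliding cubes of side $\lceil\varepsilon^{-1/4}\rceil$, and rescale lengths by $\varepsilon^{1/2}$. The $L^1$ distance of this profile from the set $\{\sin^2\theta:\theta\text{ attains }\mathcal E(M)\}$ tends to zero in probability.*

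*(c) For $d=1$, $\mathcal E(M)<0$ for all $M>0$, and the minimizer is unique up to translation. Its density has maximum $\rho_0-\delta$ and satisfies*

$$
\rho'^2=\frac{32}g\rho^2(1-\rho)\big[(\rho_0-\rho)^2-\delta^2\big],\qquad M=\sqrt{\frac g8}\int_0^{\operatorname{arcosh}(\rho_0/\delta)}\frac{ds}{\sqrt{1-\rho_0+\delta\cosh s}} . \tag{12}
$$

Part (b) applies in particular to ground states in sufficiently large boxes.

*Proof. The variational problem.* We have $e(\rho)/\rho=b(\rho-\rho_0)^2-b\rho_0^2$. Together with widely spread trial functions, this gives $-b\rho_0^2\le\varphi\le0$. Wide plateaus of height $\rho_0$ give $\varphi(M)\to-b\rho_0^2$ as $M\to\infty$. Near-minimizers obey $\int|\nabla\theta|^2\le CM$. The Gagliardo-Nirenberg inequality gives

$$
\int\sin^4\theta\le C\|\nabla\theta\|_2M^{1/2+1/d}, \tag{13}
$$

so $\varphi(M)\ge-CM^{2/d}$.

Dilation by a factor $s$ multiplies the mass and $\int e$ by $s^d$, and the gradient term by $s^{d-2}$. Hence $\varphi$ is nonincreasing and Lipschitz in $\ln M$, and $\mathcal E$ is nonincreasing and Lipschitz. Where $\varphi<0$, Eq. (13) keeps the gradient term away from zero, so $\varphi$ decreases strictly.

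Compactness follows by Lions' argument [13]. Suppose $\mathcal F[\theta_n]\to\mathcal E(M)<0$ and the masses tend to $M$. Then $\theta_n$ is bounded in $H^1$ and exceeds a fixed positive level on a set of fixed positive measure. By Lieb's translation lemma [14], a translated subsequence has a weak limit $\theta$ of mass $M_1>0$. The Brezis-Lieb lemma [14] splits the mass and $\mathcal F$ between $\theta$ and $|\theta_n-\theta|$. Thus

$$
\mathcal E(M)\ge\mathcal F[\theta]+\mathcal E(M-M_1)\ge M_1\varphi(M_1)+(M-M_1)\varphi(M).
$$

This forces $M_1=M$. So $\theta$ is a minimizer and $\sin^2\theta_n\to\sin^2\theta$ in $L^1$.

*Upper bound.* Put $M=N\varepsilon^{d/2}$. If $N<\varepsilon^{-1/4}$, then $\varphi(M)=o(1)$ and $B_N\le0$ suffices.

Otherwise fix a small $\eta>0$. Choose a compactly supported $\theta$ of mass $(1-\eta)M$ with $\mathcal F[\theta]\le\mathcal E(M)+C\eta M$. Let $\theta_x$ be the average of $\theta(\varepsilon^{1/2}\,\cdot)$ over the unit cell at $x$, and take

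$$
\chi=\bigotimes_x\big(\cos\theta_x|0\rangle+\sin\theta_x|D\rangle\big).
$$

Here $\langle J_{xy}\rangle=\sin^2(\theta_x-\theta_y)$, so Jensen's inequality gives $\langle\mathcal J\rangle\le\varepsilon^{1-d/2}\int|\nabla\theta|^2$. By the Poincaré inequality, replacing the other lattice sums by integrals costs $O(\varepsilon^{1/2}N)$. With (8), we obtain $\langle h+Y\rangle\le\varepsilon^2N[\varphi(M)+C\eta]$.

The dimer number $k$ has mean at most $(1-\eta/2)N$ and variance at most $N$. Thus $\sum_{k>N}kp_k=o(N)$. In (6) use $B_k\ge B_N$ for $k\le N$. For $k>N$ use $B_k\ge-C\varepsilon^2k$, which follows from (5) and (8). Letting $\eta\to0$ gives the upper bound.

*Lower bound: interactions.* Let $\langle K\rangle_\psi-NE_1\le\varepsilon^2N$, and pass to the dimer state in (5). By (8), $\langle\mathcal J\rangle\le C\varepsilon N$ and

$$
\langle K\rangle_\psi-NE_1\ge\mathcal N/C+2\varepsilon\langle\mathcal J\rangle+\varepsilon^2\langle-\alpha\mathcal P_2+\beta\mathcal P_3\rangle-C\varepsilon^3N. \tag{14}
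$$

Write $\mathbb E$ for the average over occupation measurements. Let $\rho(x)$ be the occupied fraction of the cube $x+[0,a)^d$, with $a=\lceil\varepsilon^{-1/4}\rceil$.

We have $\tau\le\sqrt N$. By the Lemma, the values of $\tau^2$ for any two pairs within a cube differ by at most $Ca\varepsilon^{1/2}N$, and the same holds for triples. Terms of $\sum\rho^2$ and $\sum\rho^3$ with repeated sites are $O(N/a^d)$. Hence

$$
\langle-\alpha\mathcal P_2+\beta\mathcal P_3\rangle=\mathbb E\sum_xe(\rho(x))+o(N). \tag{15}
$$

*Lower bound: kinetic energy.* Take two disjoint cubes of $n=a^d$ sites, holding $k=n\sin^2\theta$ and $k'=n\sin^2\theta'$ dimers. Sum $J_{yy'}$ over $y$ in the first cube and $y'$ in the second. The diagonal part is $k(n-k')+k'(n-k)$. The block $(k,k')\to(k-1,k'+1)$ is minus the adjacency matrix of a biregular graph, of norm $[k(n-k')(k'+1)(n-k+1)]^{1/2}$. Therefore

$$
n^{-2}\sum J_{yy'}\ge\sin^2(\theta-\theta')-Cn^{-1/2}.
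$$

The left side is nonnegative and conserves $k+k'$. We apply this bound only when $k+k'\ge n\sin^2\eta$, where $1/\eta$ is a fixed large integer. In the other sectors, the field $\vartheta=(\arcsin\sqrt\rho-\eta)_+$ vanishes for both cubes. Summing over positions and using the Lemma gives, for $|v|_\infty\ge a$,

$$
\mathbb E\sum_x\sin^2\big(\vartheta(x+v)-\vartheta(x)\big)\le\big(\Delta(v)+Ca\langle\mathcal J\rangle^{1/2}\big)^2+C_\eta\varepsilon^{1/8}N. \tag{16}
$$

Extend $\vartheta$ as a constant on unit cells. Let $s=\lfloor\eta^2\varepsilon^{-1/2}\rfloor$, and let $u$ be the sliding average of $\vartheta$ over cubes of side $s/\eta$. Then $s\,\partial_ju$ is an average $\bar\phi$ of increments $\phi=\vartheta(\cdot+s\hat e_j)-\vartheta$, and $|\bar\phi|\le\pi\eta/2$.

For $|\phi|\le\pi/2$ we have $|\phi|\le|\sin\phi|+\sin^2\phi$. This implies $\bar\phi^2\le(1+2|\bar\phi|)\,\overline{\sin^2\phi}$. Since $\sum_j\Delta(s\hat e_j)^2\le s^2\langle\mathcal J\rangle$, Eq. (16) yields

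$$
\mathbb E\int|\nabla u|^2\le(1+\pi\eta)\langle\mathcal J\rangle+o(\varepsilon N),\qquad \mathbb E\|u-\vartheta\|_2^2\le C\eta^2N. \tag{17}
$$

For the second bound, shifts shorter than $a$ are written as differences of two longer ones.

Since $\|u\|_2^2\le\|\vartheta\|_2^2\le CN$, it follows that $\mathbb E\|\sin^2u-\sin^2\vartheta\|_1\le C\eta N$. Also $\sin^2\vartheta\le\rho$ and $|e(\rho)-e(\sin^2\vartheta)|\le C\eta\rho$. Let $\hat u=u(\varepsilon^{-1/2}\,\cdot)$, and call its mass $\hat M$. Equations (14), (15) and (17) give

$$
\langle K\rangle_\psi-NE_1\ge\varepsilon^{2-d/2}\,\mathbb E\,\mathcal F[\hat u]-C\eta\varepsilon^2N,\qquad \mathbb E(\hat M-M)_+\le C\eta M. \tag{18}
$$

For every outcome, $\mathcal F[\hat u]\ge\mathcal E(\hat M)\ge\mathcal E(M)-C(\hat M-M)_+$. Letting $\eta\to0$ proves (a).

*The profile.* Under the assumptions of (b), let $\eta\to0$ slowly with $\varepsilon$. The nonnegative variable $\mathcal F[\hat u]-\mathcal E(M)+C(\hat M-M)_+$ then has vanishing mean. Since $\mathcal E(M')>\mathcal E(M)$ for $M'<M$, both $\mathcal F[\hat u]\to\mathcal E(M)$ and $\hat M\to M$ in probability. By compactness, $\sin^2\hat u$ approaches the minimizing densities in $L^1$. So does the rescaled $\sin^2\vartheta$. So does the rescaled $\rho$, which dominates it and has mass at most $M+o(1)$.

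It remains to return to $\psi$. By (14), $\mathcal N\le C\varepsilon^2N\to0$, because $d\le3$. Up to $o(1)$ in norm, the dimer state is therefore a clean vector $\chi$, and $\psi=\mathcal U^\dagger\chi$. Different bonds in $S_1\chi$, and different positions of $Q$ in $S_2\chi$, give orthogonal vectors. Hence

$$
\|\mathcal U^\dagger\chi-\chi\|\le\sum_{i=1}^3\|S_i\chi\|\le C(\varepsilon\sqrt N+\varepsilon^2N)\to0 .
$$

The two measurement distributions thus agree asymptotically, which proves (b).

*The chain.* A shallow profile of width $l$ has gradient energy and repulsion of order $l^{-2}$, and attraction of order $l^{-1}$. So $\mathcal E(M)<0$.

Folding real values of $\theta$ into $[0,\pi/2]$ preserves the mass and $\mathcal F$. A minimizer therefore solves $4\theta''=(e'(\rho)-\mu)\sin2\theta$ for some $\mu$, with first integral $2\theta'^2=e(\rho)-\mu\rho$. At its maximum $\rho_m$ it has $\theta''<0$, since otherwise it would be constant. Thus $e(\rho_m)=\mu\rho_m$ and $e'(\rho_m)<\mu$. These conditions give $\delta=\rho_0-\rho_m>0$ and

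$$
e(\rho)-\mu\rho=b\rho\big[(\rho_0-\rho)^2-\delta^2\big].
$$

This is the first equation in (12). The substitution $\rho_0-\rho=\delta\cosh s$ gives the second. Its right side decreases strictly from $\infty$ to $0$ as $\delta$ runs over $(0,\rho_0)$, so $M$ determines the profile. ∎

**Notes on observation and range of validity.** Theorem 2(b) concerns single site-resolved images, so it applies even though the center of the droplet is delocalized. A large one-dimensional droplet has a plateau of $2\rho_0<2$ atoms per site. By (12), its tails decay over $\sqrt{gW/32}/\rho_0$ sites.

The plateau also tests the stabilization mechanism. With only a nearest-neighbor attraction, as in the hard-core model of Ref. [4], $e(\rho)/\rho$ would be lowest at $\rho=1$ all the way to the threshold. The term $\mathcal P_3$ makes $\rho_0$ vanish linearly instead. It arises because virtual hops onto an occupied site from different neighbors interfere constructively, and a third dimer blocks part of that interference. This realizes the mechanism of Refs. [7–9] with an explicit coefficient.

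We have not estimated $W_0$ or the error constants, so the accuracy of (1) at $U/t\sim10$ is not established here. At moderate coupling, Theorem 1(a) and subadditivity give an extensive binding energy but no profile. The Mott transition at $r\sim t^2/U^2$ and the transition between atomic and pair superfluids found in Ref. [3] lie outside our analysis.

In conclusion, the lattice mixture binds at every coupling when $U+U_{AB}$ is small enough, and at strong coupling its threshold, energy, filling and shape follow from the microscopic Hamiltonian. In a strongly coupled chain, four atoms decide exactly whether any number of dimers can bind. Whether this remains true at all couplings is open.
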